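\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage{a4wide}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dvol}{\operatorname{dvol}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title[A Riccati equation and collapsing]
{A Riccati equation and the collapse of almost Ricci-flat $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Lott's theorem on the limiting geometry of
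collapsing almost Ricci-flat $4$-manifolds. One Riccati equation,
obtained by regarding Killing fields as Jacobi fields, supplies the
curvature information for limit spaces of every dimension.
\end{abstract}

\maketitle

\section{Introduction} \label{sect1}

When $4$-manifolds collapse while their Ricci curvature tends to zero,
a four dimensional Ricci-flat geometry survives on local covers, away
from finitely many points. Lott \cite{Lott (2020)} described this
geometry. The purpose of this paper is to give a simpler proof of his
theorem.

The setting is a sequence $(M_i,g_i)$ of compact connected orientable
Riemannian $4$-manifolds such that
\begin{itemize}
\item $\chi(M_i)$ and $\diam(M_i,g_i)$ are uniformly bounded above, and
\item $\|\Ric(M_i,g_i)\|_\infty$ and $\vol(M_i,g_i)$ tend to zero.
\end{itemize}
A subsequence has a Gromov-Hausdorff limit of dimension at most three.
By Cheeger and Tian \cite{Cheeger-Tian (2006)}, we can arrange that the
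collapse has locally bounded covering geometry outside a finite subset
of the limit. Let $B$ be a component of the complement of that subset.
Over $B$, a further subsequence converges to a smooth Ricci-flat four
dimensional Riemannian groupoid ${\mathcal X}$ with orbit space $B$, in
the sense of \cite[Section 5]{Lott (2007)}. One can think of
${\mathcal X}$ as a Ricci-flat $4$-manifold together with a closed
pseudogroup of local isometries.

We write $f=\sqrt{\det G}$ for the relative volume function of the
orbits. Here $G$ is the Gram matrix of a basis of the local Killing
fields of ${\mathcal X}$; see Subsection \ref{subsect3.1}. A connected
Riemannian orbifold, possibly incomplete and possibly with boundary, is
{\em parabolic} if it has no nonconstant subharmonic $C^2$-function that
is bounded above and vanishes on the boundary.

\begin{theorem}[Lott] \label{thm1.1}
The limit ${\mathcal X}$ has the following properties.
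\begin{enumerate}
\item A three dimensional $B$ is an orbifold. When it is parabolic and
$f$ is bounded above, both $B$ and ${\mathcal X}$ are flat.
\item A two dimensional $B$ is an orbifold-with-boundary. When it is
parabolic and $f$ is bounded above, its boundary is empty, its scalar
curvature is nonnegative and ${\mathcal X}$ is semiflat K\"ahler.
\item A one dimensional $B$ is a circle or an interval. Over its
interior, ${\mathcal X}$ is flat, Riemannian Kasner or Riemannian
Bianchi-II.
\item A zero dimensional $B$ is a point, and then ${\mathcal X}$ is flat.
\end{enumerate}
\end{theorem}

The geometries named in parts (2) and (3) are recalled in Subsections
\ref{subsect3.3} and \ref{subsect3.4}. We start from the same general
facts about collapsed limits as \cite{Lott (2020)}; they are listed in
Subsection \ref{subsect3.1}. From there the proof is self-contained. It
differs from the original in three ways.

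First, the original proof rests on the formulas of
\cite[Section 4.2]{Lott (2010)} for the Ricci tensor of a twisted
principal bundle. We do not compute a curvature tensor. Instead we
differentiate $G$ twice along an arbitrary geodesic, which need not be
perpendicular to the orbits. The Jacobi equation turns the result into
the Riccati equation (\ref{riccati}). Because every direction is allowed,
we can sum over directions, and the unwanted quadratic terms then cancel
by the Killing equation.

Second, the original proof returns to the manifolds $M_i$ and uses their
fibrations by tori and infranilmanifolds to put ${\mathcal X}$ in bundle
form. We stay on the limit. What we need about its isotropy, in all four
cases, comes from the fact that a nilpotent skew-symmetric matrix is zero.

Third, part (4) was deduced from Spiro's theorem \cite{Spiro (1993)} that
locally homogeneous Ricci-flat metrics are flat. We do not need that
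theorem, since a central Killing field reduces part (4) to the last step
of part (1).

\subsection{Earlier work}

The plan of showing that $f$ is subharmonic, hence constant, and then that
$G$ is a conformal map when $\dim(B)=2$, is Lott's. The equations in
Proposition \ref{reduced} are equivalent to equations that he uses, and
we integrate them in the Kasner case essentially as he does. We know of no
earlier proof of Theorem \ref{thm1.1} other than his. Before him, Naber
and Tian applied the maximum principle to orbit volumes when there is no
curvature blowup \cite{Naber-Tian (2018)}. They also proved that
collapsed limits of $4$-manifolds with bounded curvature are orbifolds
\cite{Naber-Tian (2011)}, extending a codimension-one result of Fukaya.

Our tools are classical. The computation in Section \ref{sect2} is a
matrix form of Bochner's \cite{Bochner (1946)}, and for horizontal
geodesics (\ref{riccati}) amounts to one of O'Neill's formulas
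\cite{O'Neill (1966)}. Rong applied Bochner's method to the Gram
determinant of commuting Killing fields \cite{Rong (1998)}. Corollary
\ref{constlength} is well known; compare the proof of
\cite[Lemma 5.1]{Ozuch (2026)}.

Since Lott's paper, Sun and Zhang have classified the collapsed limits of
hyperk\"ahler metrics on the $K3$ manifold \cite{Sun-Zhang (2024)}. Li and
Zhang have classified the asymptotic cones of Ricci-flat $4$-manifolds
with quadratic curvature decay \cite{Li-Zhang (2026)}. These results have
different hypotheses and are not used here.

\subsection{Structure of the paper}

Section \ref{sect2} contains the local computation for commuting Killing
fields. Section \ref{sect3} deduces Theorem \ref{thm1.1} from it. The
diameter bound plays no role once ${\mathcal X}$ has been constructed, so
the proof also covers the pointed limits of
\cite[Subsection 3.1]{Lott (2020)}.

\section{Commuting Killing fields} \label{sect2}

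In Subsection \ref{subsect2.1} we derive the Riccati equation. In
Subsection \ref{subsect2.2} we take its two traces. Everything in this
section is local.

\subsection{Riccati equation} \label{subsect2.1}

Let $X_1,\ldots,X_N$ be commuting Killing fields on a Riemannian manifold
$(M,\overline{g})$ that are linearly independent at each point. The
letters $X,Y$ denote constant linear combinations of them. Let $V$ be the
vertical distribution that they span and let $H=V^\perp$ be the horizontal
distribution. Locally there is a Riemannian submersion
$(M,\overline{g})\rightarrow(B,g)$ with fiber coordinates $x^I$ for which
$X_I=\partial/\partial x^I$. Put
\[
G_{IJ}=\langle X_I,X_J\rangle,\qquad f=\sqrt{\det G}.
\]
These are functions on $B$, since the flows of the $X_I$ preserve both
the metric and the fields.

For any $e\in T_pM$, define $S_e:V_p\rightarrow V_p$ and
$A_e:V_p\rightarrow H_p$ by
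\[
\nabla_eX=S_eX+A_eX,
\]
and define $R_e:V_p\rightarrow V_p$ by
$\langle R_eX,Y\rangle=\langle R(X,e)e,Y\rangle$. The map $S_e$ is
self-adjoint, because $\langle\nabla_eX,Y\rangle=-\langle\nabla_YX,e\rangle$
and $\nabla_YX=\nabla_XY$. Hence
$e\langle X,Y\rangle=2\langle S_eX,Y\rangle$. Writing endomorphisms of $V$
as matrices in the basis $\{X_I\}$, we obtain
\begin{equation} \label{defS}
S=\tfrac12\,G^{-1}dG,\qquad \Tr S=d\ln f.
\end{equation}
Thus $S$ is a matrix of $1$-forms pulled back from $B$. We differentiate
it entry by entry.

\begin{proposition}
For every $e\in T_pM$,
\begin{equation} \label{riccati}
(\nabla_eS)(e)+S_e^2+R_e=A_e^*A_e.
\end{equation}
\end{proposition}

\begin{proof}
Differentiate along the geodesic with initial velocity $e$. From
$G'=2GS$ we get $\frac12G''=G\left((\nabla_eS)(e)+2S_e^2\right)$. On the
other hand, Killing fields restrict to Jacobi fields, so
\[
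\tfrac12\langle X,Y\rangle''=
\langle\nabla_eX,\nabla_eY\rangle-\langle R(X,e)e,Y\rangle.
\]
This says that $\frac12G''=G\left(S_e^2+A_e^*A_e-R_e\right)$.
\end{proof}

\subsection{Ricci-flat metrics} \label{subsect2.2}

Let $\{e_\alpha\}$ and $\{v_I\}$ be orthonormal bases of $H_p$ and $V_p$.
Put $Q=\sum_\alpha A_{e_\alpha}^*A_{e_\alpha}$, a nonnegative endomorphism
of $V_p$.

\begin{proposition} \label{reduced}
Suppose that $\overline{g}$ is Ricci-flat. Then
\begin{equation} \label{div}
\Div_B(fS)=fQ,\qquad \triangle_Bf=f\,\Tr Q\ge0.
\end{equation}
If in addition $f$ is constant or $\dim(B)=1$, then $Q=0$,
\begin{equation} \label{ric}
\Ric_B(e,e)=(\Hess_B\ln f)(e,e)+\Tr(S_e^2)\quad\text{for } e\in TB,
\end{equation}
and the coordinates $x^I$ can be chosen so that
\begin{equation} \label{block}
\overline{g}=g+\sum_{I,J}G_{IJ}\,dx^Idx^J.
\end{equation}
\end{proposition}

\begin{proof}
Sum (\ref{riccati}) over the basis $\{e_\alpha\}\cup\{v_I\}$. The
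curvature terms add up to the vertical part of the Ricci tensor, which is
zero. Also $S_{v_I}=0$. The Killing equation gives
$\langle A_{v_I}X,e_\alpha\rangle=-\langle S_{e_\alpha}X,v_I\rangle$, so
\[
\sum_IA_{v_I}^*A_{v_I}=\sum_\alpha S_{e_\alpha}^2.
\]
What remains is $\Div_MS=Q$. The volume element of $M$ is
$f\,dx^1\cdots dx^N\dvol_B$, so $\Div_MS=f^{-1}\Div_B(fS)$. This proves
the first equation in (\ref{div}). The second is its trace, as
$\Tr(fS)=df$.

If $f$ is constant then $\Tr Q=0$, so $A_e=0$ for horizontal $e$. The same
holds if $\dim(B)=1$, since $\langle\nabla_eX,e\rangle=0$. In either case,
horizontal vector fields $e,e'$ satisfy
\[
\langle\nabla_ee',X\rangle=-\langle e',A_eX\rangle=0.
\]
Hence $H$ is integrable, with totally geodesic leaves that are locally
isometric to $B$. The flows of the $X_I$ permute the leaves, so measuring
the $x^I$ from one leaf gives (\ref{block}). For horizontal $e$ we now
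have $0=\Ric_M(e,e)=\Ric_B(e,e)+\Tr R_e$, and the trace of (\ref{riccati})
over $V$ is (\ref{ric}).
\end{proof}

\begin{corollary} \label{constlength}
If a Ricci-flat $4$-manifold has a Killing field of constant nonzero
length then it is flat, and so is its local quotient by that field.
\end{corollary}

\begin{proof}
Take $N=1$. Then $G$ is constant and $S=0$. By (\ref{ric}) the three
dimensional quotient is Ricci-flat, hence flat. By (\ref{block}) the
manifold is locally its product with a line.
\end{proof}

\section{Collapsed limits of almost Ricci-flat $4$-manifolds} \label{sect3}

In Subsection \ref{subsect3.1} we describe $B$ locally and apply the
parabolicity assumption. Subsections \ref{subsect3.2}--\ref{subsect3.5}
then finish the four parts of Theorem \ref{thm1.1}, in order.

\subsection{General structure of the limit} \label{subsect3.1}

Let $(M,\overline{g})$ be the unit space of ${\mathcal X}$. It is a
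Ricci-flat $4$-manifold, and the elements of ${\mathcal X}$ are germs of
local isometries of $M$. We use three standard facts.
\begin{enumerate}
\item[(a)] There is a locally constant ${\mathcal X}$-invariant sheaf
${\mathfrak g}$ of Lie algebras of Killing fields on $M$, whose flows give
the elements of ${\mathcal X}$ near the identity. We put
$N=\dim{\mathfrak g}$, $V_p=\{X(p):X\in{\mathfrak g}\}$ and
$H_p=V_p^\perp$.
\item[(b)] The isotropy group $\Gamma_p$ of $p\in M$ is a compact Lie group
with Lie algebra ${\mathfrak k}_p=\{Y\in{\mathfrak g}:Y(p)=0\}$. The
exponential map identifies a neighborhood of the origin in $H_p/\Gamma_p$
with a neighborhood in $B$ of the orbit of $p$.
\item[(c)] The Lie algebra ${\mathfrak g}$ is nilpotent, and $V_p\neq0$ for
all $p$.
\end{enumerate}
Facts (a) and (b) are the Myers-Steenrod theorem and the slice theorem for
closed complete pseudogroups of isometries
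\cite{Salem (1988),Haefliger (1988)}. Fact (c) comes from the
Cheeger-Fukaya-Gromov theory \cite{Cheeger-Fukaya-Gromov (1992)}, in the
local form of \cite[Section 2]{Cheeger-Tian (2006)}; see also
\cite[Section 3]{Lott (2010)} and \cite[Theorem 2.1]{Naber-Tian (2011)}.

As in \cite{Lott (2020)}, the fixed points of reflections in a finite
isotropy group count as orbifold points and not as boundary points.

\begin{proposition} \label{orbifold}
The space $B$ is an orbifold-with-boundary of dimension $4-N$. Its
boundary consists of the orbits with ${\mathfrak k}_p\neq0$, and is empty
unless $N$ is $2$ or $3$.
\end{proposition}

\begin{proof}
A field $Y\in{\mathfrak k}_p$ is determined by the skew-symmetric map
$L=(\nabla Y)_p$. For $X\in{\mathfrak g}$ we have $L(X(p))=[X,Y](p)$. So
$L$ preserves $V_p$ and, by (c), is nilpotent there. Being skew-symmetric,
it vanishes on $V_p$. Thus ${\mathfrak k}_p$ is a nilpotent subalgebra of
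$\mathfrak{so}(H_p)$, and $\dim H_p\le3$. Commuting elements of
$\mathfrak{so}(3)$ are proportional, so $\dim{\mathfrak k}_p\le1$.

If ${\mathfrak k}_p=0$ then $\Gamma_p$ is finite and $\dim H_p=4-N$.
Otherwise $\dim H_p=5-N$, and the identity component of $\Gamma_p$ is the
group of rotations of a $2$-plane in $H_p$. Then $N$ is $2$ or $3$, and
$H_p/\Gamma_p$ is a finite quotient of $\R^{3-N}\times[0,\infty)$. Now
apply (b).
\end{proof}

Suppose that ${\mathfrak g}$ is abelian, as it must be when $N\le2$. Then
Section \ref{sect2} applies away from $\partial B$, and its local
quotients are the orbifold charts of $B$. A local basis of
${\mathfrak g}$ gives the function $f=|X_1\wedge\cdots\wedge X_N|$. It is
$\Gamma_p$-invariant because $\Gamma_p$ is compact, and a change of basis
multiplies it by a positive constant. The relative volume function in
Theorem \ref{thm1.1} is the continuation of one such $f$ over $B$. We use
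it globally only when it is assumed to be bounded above. It is then
automatically single-valued, since a nontrivial subgroup of $\R_{>0}$ is
unbounded.

\begin{proposition} \label{constant}
Suppose that $B$ is parabolic, of dimension two or three, and that $f$ is
bounded above. Then $f$ is constant and $\partial B=\emptyset$.
\end{proposition}

\begin{proof}
Away from $\partial B$, the function $f$ is positive, and it is subharmonic
by (\ref{div}). Suppose that $p$ lies over $\partial B$. Then $N=2$, and
${\mathfrak g}$ has a basis $X,Y$ with $Y(p)=0$. Flowing $\exp_p(H_p)$
along $X$ gives coordinates $(x,t,u,v)$ in which $X=\partial_x$ and, after
rescaling $Y$, we have $Y=u\partial_v-v\partial_u$. The half-plane
$\{x=v=0,\ u\ge0\}$ is a chart for $B$. On it, $f$ is a constant multiple
of $u\,|\partial_x\wedge\partial_v|$, and $g$ is obtained by projecting
orthogonally to $\partial_x$ and $\partial_v$. So $f$ and $g$ are smooth
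up to $\partial B$, and $f$ vanishes there.

By parabolicity, $f$ is constant. The constant is positive, so there is no
boundary.
\end{proof}

\subsection{Three dimensional limit space} \label{subsect3.2}

By Proposition \ref{orbifold}, we have $N=1$ and $B$ is an orbifold. Under
the hypotheses of part (1), Proposition \ref{constant} says that $f=|X_1|$
is constant. Corollary \ref{constlength} shows that $B$ and $M$ are flat.
This proves part (1).

\subsection{Two dimensional limit space} \label{subsect3.3}

A four dimensional metric is {\em semiflat K\"ahler} if it is locally of
the form
\begin{equation} \label{semiflat}
\overline{g}=g+\frac{|dx^1+\tau\,dx^2|^2}{\operatorname{Im}\tau},
\end{equation}
where $g$ is a metric on a surface and $\tau$ is a holomorphic function of
an isothermal coordinate $z$, with values in the upper half plane. Such a
metric is Hermitian in the complex coordinates $z$ and $w=x^1+\tau x^2$,
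since $dx^1+\tau\,dx^2=dw-x^2\tau'(z)\,dz$. Its K\"ahler form is the closed
form $\dvol_g+dx^1\wedge dx^2$, and the fibers are flat complex curves.

By Proposition \ref{orbifold}, we have $N=2$ and $B$ is an
orbifold-with-boundary. Under the hypotheses of part (2), Proposition
\ref{constant} says that $\partial B=\emptyset$ and that we can take
$\det G=1$. We can therefore write
\[
G=\frac1b\begin{pmatrix}1&a\\ a&a^2+b^2\end{pmatrix},\qquad b>0.
\]
Then (\ref{block}) becomes (\ref{semiflat}) with the smooth function
$\tau=a+ib$. As $S_e$ is traceless,
$\Tr(S_e^2)=-2\det S_e=-\frac12\det(dG(e))$. So if $K$ is the Gauss
curvature of $B$ then (\ref{ric}) reads
\begin{equation} \label{conformal}
K\,g=\frac{da^2+db^2}{2b^2}.
\end{equation}
In particular, $K\ge0$.

It remains to make $\tau$ holomorphic. Let $z$ be an isothermal coordinate
on a disk. The $dz^2$-component of (\ref{conformal}) says that
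$\tau_z\,\overline{\tau_{\bar z}}=0$. Hence $\tau_{z\bar z}$ vanishes on
the open set $\{\tau_z\neq0\}$. It also vanishes on the interior of
$\{\tau_z=0\}$, and so everywhere by continuity. Thus $\tau_z$ is
holomorphic. If its zeros are isolated then $\tau_{\bar z}\equiv0$.
Otherwise $\tau_z\equiv0$, and we replace $z$ by $\bar z$. This proves
part (2).

\begin{remark}
If $\tau$ is constant in one chart then it is constant in all of them, by
the identity theorem, and ${\mathcal X}$ is flat. Otherwise an orientation
of ${\mathfrak g}$ determines the orientation of $H$ for which $\tau$ is
holomorphic, and reversing one reverses the other. The local complex
structures on $M$ then agree up to sign.
\end{remark}

\subsection{One dimensional limit space} \label{subsect3.4}

By Proposition \ref{orbifold}, the connected space $B$ is a circle or an
interval, $N=3$, and ${\mathfrak g}$ acts locally freely over the interior
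of $B$. A three dimensional nilpotent Lie algebra is Heisenberg or abelian.
A Ricci-flat $4$-manifold with a locally free isometric action of the
Heisenberg algebra is, by definition, a {\em Riemannian Bianchi-II
geometry}. So we may assume that ${\mathfrak g}$ is abelian.

Let $s$ be arclength on $B$ and write $S$ for $S_{\partial_s}$. By
Proposition \ref{reduced}, we have $Q=0$, so the matrix $C=fS$ is
constant. Put $c=\Tr C$. Then $f'=c$, and (\ref{ric}) becomes
\[
0=(\ln f)''+\Tr(S^2)=\frac{\Tr(C^2)-c^2}{f^2}.
\]
If $c=0$ then $\Tr(S^2)=0$. As $S$ is self-adjoint, it vanishes. Then $G$
is constant and (\ref{block}) is flat.

If $c\neq0$ then, after translating and possibly reflecting $s$, we have
$f=cs$ with $s>0$. Hence $S=P/s$, where $P=C/c$ satisfies
$\Tr P=\Tr(P^2)=1$. Choose the $X_I$ to be eigenvectors of $P$ that are
orthogonal at one point, with eigenvalues $p_I$. The equation $G'=2GS$
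reads $G_{IJ}'=2p_JG_{IJ}/s$, so $G$ stays diagonal. After rescaling the
$X_I$, the metric (\ref{block}) is
\begin{equation} \label{kasner}
ds^2+\sum_{I=1}^3s^{2p_I}(dx^I)^2,\qquad \sum_Ip_I=\sum_Ip_I^2=1.
\end{equation}
This is the {\em Riemannian Kasner geometry}. The vanishing of $c$ and the
exponents $p_I$ are locally constant data, so the same geometry occurs
over the whole interior of $B$. This proves part (3).

\subsection{Zero dimensional limit space} \label{subsect3.5}

Being connected, $B$ is a point. By Proposition \ref{orbifold}, evaluation
at any $p\in M$ is an isomorphism from ${\mathfrak g}$ to $T_pM$. As
${\mathfrak g}$ is nilpotent, it has a nonzero central element $Z$. For all
$X\in{\mathfrak g}$ we have $X|Z|^2=2\langle[X,Z],Z\rangle=0$. So the local
Killing field $Z$ has constant nonzero length, and $M$ is flat by
Corollary \ref{constlength}. This proves part (4), and with it Theorem
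\ref{thm1.1}. \qed

\end{document}
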